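\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}[lemma]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gy}{G_{\rm yes}}
\newcommand{\Gn}{G_{\rm no}}
\newcommand{\Pred}{\mathsf{pred}}
\newcommand{\Jump}{\mathsf{jump}}
\newcommand{\Name}{\mathsf{name}}
\newcommand{\Mark}{\mathsf{mark}}
\newcommand{\Low}{\mathsf{low}}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\Target}{\mathsf{target}}
\newcommand{\Nxt}{\mathsf{next}}
\newcommand{\Scans}{\mathsf{scans}}
\newcommand{\Ptr}{\mathsf{ptr}}

\title{On the Testability of Prefix Classes of First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
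\noindent We determine which quantifier prefixes guarantee that a first-order property of relational structures can be tested with a constant number of queries in the dense model. With equality, these are the prefixes in $\exists^*\forall^*$ and $\exists^*\forall\exists^*$. Without equality, the only further ones are those in the G\"odel class $\exists^*\forall^2\exists^*$. In particular, we settle the case of the G\"odel class, left open by Jordan and Zeugmann: its equality-free sentences can be tested with $(1/\varepsilon)^{O(1)}$ queries, whereas some $\forall^2\exists$ sentence with equality requires $\Omega(n^{1/5})$ queries.
\end{abstract}

\section{Introduction}

A \emph{property tester} inspects a few entries of a large structure and decides whether the structure has a given property or needs many modifications to acquire it. The property is \emph{testable} if the number of inspected entries can be bounded independently of the size of the structure. Goldreich, Goldwasser and Ron~\cite{GGR} introduced this notion for dense graphs. A basic theorem of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS} links it to logic: every graph property defined by a first-order sentence with prefix in $\exists^*\forall^*$ is testable, while some $\forall^*\exists^*$ property is not. The same contrast appears for graphs of bounded degree~\cite{AKP}.

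This theorem raises the problem of classifying all prefixes by testability, as has been done for decidability and for the finite model property; see the book of B\"orger, Gr\"adel and Gurevich~\cite{BGG}. Jordan and Zeugmann took up the problem for relational structures. In~\cite{JZ12} they proved that Ackermann's class $\exists^*\forall\exists^*$ is testable, and they extended the result on $\exists^*\forall^*$ to all relational vocabularies by means of a theorem of Austin and Tao~\cite{AT}. They also found untestable sentences with equality whose prefixes are $\forall^3\exists$~\cite{JZ12} and $\forall\exists\forall$~\cite{JZ16}. For the latter prefix they removed equality in one of their models of testing. These results leave the \emph{G\"odel class} $\exists^*\forall^2\exists^*$, whose testability they posed as an open problem.

\medskip\noindent\textbf{Our results.}
For a fixed prenex sentence $\phi$ over a relational vocabulary, we study the following task. Distances are defined in Section~\ref{s:prelim}.

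\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Testing $\phi$}\\
\textbf{Input:} An integer $n$, a real $\varepsilon>0$, and query access to an $n$-element structure $B$.\\
\textbf{Task:} With probability at least $2/3$, accept if $B\models\phi$, and reject if $B$ is $\varepsilon$-far from $\phi$.
\end{minipage}}\medskip

\noindent For example, the models of $\forall x\forall y\exists z\,(x\sim z\wedge y\sim z)$ are the graphs in which any two vertices have a common neighbor. Every large graph becomes a model after $O(n)$ edge additions, so testing is trivial. We will see that the property is no longer testable if we ask for common neighbors of nonadjacent vertices only and also forbid triangles.

We begin with sentences that do not use equality.

\begin{theorem}\label{t:noeq}~
\begin{itemize}
\item[(i)] Every equality-free sentence with prefix in $\exists^*\forall^2\exists^*$ is testable with one-sided error and $(1/\varepsilon)^{O(1)}$ queries.
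\item[(ii)] For each of the prefixes $\forall\exists\forall$ and $\forall^3\exists$, some equality-free sentence on graphs requires $\Omega(\sqrt n)$ queries.
\end{itemize}
\end{theorem}

Our main lower bound shows that part (i) fails with equality, already for the shortest prefix in question.

\begin{theorem}\label{t:eq}
Some sentence on vertex-colored graphs, with equality and with prefix $\forall^2\exists$, requires $\Omega(n^{1/5})$ queries.
\end{theorem}

Together with the positive results of~\cite{JZ12}, this completes the classification of prefixes.

\begin{theorem}\label{t:class}
Let $\Pi$ be a prefix, and consider the sentences with prefix $\Pi$ over all relational vocabularies.
\begin{itemize}
\item[(i)] All of them are testable if and only if $\Pi$ is in $\exists^*\forall^*$ or $\exists^*\forall\exists^*$.
\item[(ii)] All equality-free ones are testable if and only if $\Pi$ is in $\exists^*\forall^*$, $\exists^*\forall\exists^*$ or $\exists^*\forall^2\exists^*$.
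\end{itemize}
\end{theorem}

In both settings, these are exactly the prefixes with a decidable satisfiability problem, and exactly those with the finite model property~\cite{BGG}.

Without equality, the boundary is the same on uncolored graphs. With equality, it moves.

\begin{theorem}\label{t:graphs}
Consider sentences on graphs, with equality.
\begin{itemize}
\item[(i)] Every sentence with prefix in $\exists\forall^2\exists^*$ is testable.
\item[(ii)] There is a constant $c$ such that, for each of the prefixes $\exists^2\forall^2\exists^c$ and $\exists^c\forall^2\exists$, some sentence requires $\Omega(n^{1/5})$ queries.
\end{itemize}
\end{theorem}

Two ideas come from work on the decision problem. For the upper bounds, we carry out the random construction of Gurevich and Shelah~\cite{GS} on a small part of the input, which then supplies all existential witnesses. For Theorem~\ref{t:eq}, we adapt the inductive method by which Goldfarb~\cite{Gol} forces relations to be functional in his proof that the G\"odel class with equality is undecidable. Our version uses a single symmetric relation, yields functionality everywhere in every finite model, and has models with few auxiliary vertices. Both constructions are given in full.

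Section~\ref{s:prelim} fixes the terminology and lists the results that we quote. The testers are in Section~\ref{s:upper} and the lower bounds in Section~\ref{s:lower}. Section~\ref{s:concl} describes what remains open.

\section{Preliminaries}\label{s:prelim}

\paragraph{Structures.}
We write $[n]=\{1,\ldots,n\}$. A \emph{vocabulary} is a finite set of relation symbols of positive arity. All structures are finite, and $A[U]$ is the substructure of $A$ induced by $U$. A \emph{graph} has one symmetric irreflexive relation $\sim$. A \emph{colored graph} has unary relations in addition.

\paragraph{Formulas.}
Sentences are in prenex form, and the \emph{prefix} of a sentence is its word of quantifiers. Sets of prefixes are written as regular expressions. A prefix \emph{contains} each of its subsequences. The sentence under discussion is fixed, and constants in asymptotic notation may depend on it.

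If a prefix has two universal quantifiers, then symmetry and irreflexivity of $\sim$ can be added to the quantifier-free part. We do so tacitly for sentences on graphs and colored graphs. Our lower bounds therefore also apply when $\sim$ ranges over arbitrary binary relations.

\paragraph{Property testing.}
Let $A$ and $B$ have the same vocabulary and the same $n$-element universe. Let $\Delta_j$ count the pairs $(R,\mathbf u)$ such that the tuple $\mathbf u$ has exactly $j$ distinct entries and lies in exactly one of $R^A$ and $R^B$. Put
\[\dist(A,B)=\sum_{j\ge1}\Delta_j/n^j.\]
Changing all tuples that meet a set of $s$ elements moves a structure by $O(s/n)$. A structure is \emph{$\varepsilon$-far} from $\phi$ if its distance to every model of $\phi$ on the same universe is at least $\varepsilon$.

A \emph{query} asks whether a tuple lies in a relation. A \emph{tester} is a randomized, possibly adaptive, algorithm for \textsc{Testing $\phi$}. It has \emph{one-sided error} if it never rejects a model. The sentence $\phi$ is \emph{testable} if some tester makes a number of queries bounded by a function of $\varepsilon$. It \emph{requires} $q(n)$ queries if, for some $\varepsilon>0$ and infinitely many $n$, no tester makes fewer.

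Up to constant factors, $\dist$ is the distance called mrdist in~\cite{JZ12}, which gives the most demanding of the three models considered there. Our lower bounds count only edge modifications. Hence all our results hold in all three models.

\begin{theorem}[\cite{JZ12}]\label{t:JZ}
Every sentence with prefix in $\exists^*\forall^*$ or $\exists^*\forall\exists^*$, with or without equality, is testable.
\end{theorem}

The \emph{signature} of a partition $V_1,\ldots,V_k$ of an $n$-vertex graph is the vector of all numbers $|V_i|/n$ and $e(V_i,V_j)/n^2$ with $i\le j$. Here $e(V_i,V_j)$ counts the edges between the two parts, or inside the part if $i=j$. Parts may be empty. We compare signatures in the maximum norm, and use the partition tester of~\cite{GGR} in the following form.

\begin{theorem}[\cite{GGR}]\label{t:GGR}
For all $k$ and $\eta,\gamma>0$ there is an algorithm that, given a vector $\sigma$ and query access to a graph, makes a number of queries depending only on $k,\eta,\gamma$ and behaves as follows with probability at least $1-\gamma$. It accepts if some partition into $k$ parts has signature within $\eta$ of $\sigma$, and it rejects if none has signature within $2\eta$ of $\sigma$.
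\end{theorem}

\begin{theorem}[\cite{BP}]\label{t:BP}
There are at most $2^{n^2/8+o(n^2)}$ maximal triangle-free graphs on $[n]$.
\end{theorem}

Unused quantifiers can be inserted freely, so a lower bound for a prefix holds for every prefix containing it. A prefix that does not contain $\forall\exists\forall$ has the form $\exists^i\forall^j\exists^k$. Unless it lies in $\exists^*\forall^*$, it contains $\forall^j\exists$. This gives the following.

\begin{observation}\label{o:class}
Theorems~\ref{t:noeq}, \ref{t:eq} and~\ref{t:JZ} imply Theorem~\ref{t:class}.
\end{observation}

\section{Upper bounds}\label{s:upper}

We prove Theorems~\ref{t:noeq}(i) and~\ref{t:graphs}(i). Throughout the section,
\[\phi=\exists x_1\cdots\exists x_r\,\forall y_1\forall y_2\,\exists z_1\cdots\exists z_t\ \chi,\]
where $t\ge1$ and $\chi$ is quantifier-free. For now, $\chi$ may use equality.

Let $A\models\phi$, let $\mathbf a$ be a tuple of witnesses for $x_1,\ldots,x_r$, and let $C$ be a set of elements that contains the entries of $\mathbf a$. The \emph{$1$-type} of $u\notin C$ is the structure $A[C\cup\{u\}]$, with $u$ replaced by a placeholder. The \emph{$2$-type} of an ordered pair of distinct elements $u,v\notin C$ is $A[C\cup\{u,v\}]$, with $u,v$ replaced by a first and a second placeholder. Its \emph{ends} are the $1$-types of $u$ and $v$, and its \emph{trace} is its restriction to the placeholders. Let $T_1$ and $T_2$ be the sets of $1$-types and $2$-types that occur in $A$.

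We call $T=(A,\mathbf a,C)$ a \emph{template} if $T_1\neq\emptyset$ and each member of $T_1$ is the $1$-type of at least two elements. In a template, any two members of $T_1$, equal or not, are the ends of a member of $T_2$.

Let $B$ be a structure with universe $U$, and let $f\colon U\to T_1$. An ordered pair of distinct elements $u,v\in U$ is \emph{satisfied} by $f$ if some member of $T_2$ has ends $f(u),f(v)$ and trace $B[\{u,v\}]$. Otherwise it is \emph{violated}. Reversing a pair does not change its status. We say that $B$ \emph{fits} $T$ if some $f$ violates no pair.

Our first lemma turns a structure that almost fits a template into a model. Its probabilistic step follows~\cite{GS}.

\begin{lemma}\label{l:repair}
Let $T=(A,\mathbf a,C)$ be a template. Let $B$ have universe $U$ disjoint from $C$, where $|U|=n\ge n_0$ and $|C|\le n^2$. If some $f\colon U\to T_1$ violates at most $\delta n^2$ pairs, then $\phi$ has a model $B'$ on $C\cup U$ such that
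\begin{itemize}
\item[(i)] $B'[C]=A[C]$, and the $1$-type in $B'$ of every element of $U$ lies in $T_1$;
\item[(ii)] $\dist(B,B'[U])=O(\delta+n^{-1/2})$.
\end{itemize}
The threshold $n_0$ depends only on $\phi$ and $|C|$. For graphs, it can be chosen to depend only on $\phi$ and $|T_1|$.
\end{lemma}

\begin{proof}
Choose $W\subseteq U$ of size $\lceil\sqrt n\rceil$. Let $f'$ agree with $f$ outside $W$ and distribute $W$ as evenly as possible over $T_1$. We decide the tuples of $B'$ according to their number of distinct entries in $U$.
\begin{itemize}
\item Tuples inside $C$ are as in $A$.
\item Each $u\in U$ receives the $1$-type $f'(u)$.
\item Each pair $\{u,v\}\subseteq U$, taken in a fixed order, receives a member of $T_2$ with ends $f'(u),f'(v)$. If the pair meets $W$, this member is chosen uniformly at random. If the pair avoids $W$ and is satisfied by $f$, we choose one with trace $B[\{u,v\}]$. Otherwise we choose any.
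\item A tuple with at least three distinct entries in $U$ is as in $B$ if it lies inside $U\setminus W$. Otherwise its membership in each relation is decided by a fair coin.
\end{itemize}
All random choices are independent. Every outcome satisfies (i).

For (ii), the tuples that meet $W$ contribute $O(n^{-1/2})$. Among the other tuples in $U$, those with at least three distinct entries are unchanged, and those with two change only on violated pairs. A tuple whose only entry is $u$ changes only if all pairs containing $u$ are violated. There are at most $2\delta n$ such elements $u$. Thus every outcome satisfies (ii).

It remains to find an outcome that is a model. Fix $b_1,b_2\in C\cup U$, put $D=\{b_1,b_2\}\setminus C$, and condition on $B'[C\cup D]$. By construction, for some set $D'$ disjoint from $C$ there is an isomorphism
\[h\colon A[C\cup D']\to B'[C\cup D]\]
that fixes $C$ pointwise. In $A$, choose witnesses for $z_1,\ldots,z_t$ corresponding to $\mathbf a,h^{-1}(b_1),h^{-1}(b_2)$. Let $e_1,\ldots,e_k$ be the distinct witnesses outside $C\cup D'$. If $h$ extends to an embedding of $A[C\cup D'\cup\{e_1,\ldots,e_k\}]$ into $B'$, then $\mathbf a,b_1,b_2$ have witnesses in $B'$. So we may assume $1\le k\le t$.

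The set $W\setminus D$ contains at least $\ell=(\sqrt n/|T_1|-3)/t-1$ pairwise disjoint tuples $(w_1,\ldots,w_k)$ of distinct elements such that $f'(w_i)$ is the $1$-type of $e_i$. For one such tuple, the extension $e_i\mapsto w_i$ is an embedding if the random choices inside $C\cup D\cup\{w_1,\ldots,w_k\}$ that involve some $w_i$ have the outcomes prescribed by $A$. These outcomes are all possible. Hence the event has probability at least some $p>0$ that depends only on $\phi$ and $|C|$. For graphs we may take $p=2^{-(t+2)^2}$, because at most two $2$-types have given ends and no tuple has three entries.

Disjoint tuples involve disjoint sets of random choices, and we have conditioned on none of these choices. Consequently, some pair $b_1,b_2$ lacks witnesses with probability at most $(n+n^2)^2(1-p)^\ell$. This is less than $1$ for $n\ge n_0$.
\end{proof}

Fitting a template is a constraint satisfaction problem, and such problems can be tested by sampling~\cite{AK,AS}. We include a proof along the lines of Alon and Krivelevich~\cite{AK}.

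\begin{lemma}\label{l:sample}
Fix a template $T$ and $\gamma>0$. For $0<\delta<1$ there is $s=O(\delta^{-3})$ with the following property. If $B$ has $n$ elements and every map to $T_1$ violates more than $\delta n^2$ pairs, then the substructure induced by $s$ independent uniform elements fits $T$ with probability at most $\gamma$.
\end{lemma}

\begin{proof}
Put $d=|T_1|$. A partial map $\pi$ to $T_1$ is \emph{proper} if it violates no pair in its domain. The \emph{list} of an element $v$ consists of all $\alpha\in T_1$ for which $\pi\cup\{v\mapsto\alpha\}$ is a proper partial map. Let $\Phi(\pi)\le dn$ be the total size of the lists. Call $v$ \emph{useful} for $\pi$ if assigning to $v$ any value in its list decreases $\Phi$ by at least $\delta n/3$. This includes the case of an empty list.

Every proper $\pi$ has at least $\delta n/3$ useful elements. Suppose not. Give each non-useful $v$ a value $\alpha_v$ from its list that decreases $\Phi$ by less than $\delta n/3$, and give the useful elements arbitrary values. If a pair $(v,u)$ of non-useful elements is violated, then assigning $\alpha_v$ removes $\alpha_u$ from the list of $u$. So at most $\delta n^2/3$ such pairs are violated. At most $2\delta n^2/3$ pairs contain a useful element. This contradicts the hypothesis.

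Reveal the sample in $h=\lfloor 3d/\delta\rfloor+1$ rounds of $b$ elements each, and grow a tree of proper maps from the empty map. In round $i+1$, each node at depth $i$ selects the first element of the round that is useful for it. It receives one child for each value in the list of that element. The nodes at depth $i$ are determined by the earlier rounds, and there are at most $d^i$ of them. Thus some node finds no useful element with probability at most $hd^h(1-\delta/3)^b$. This is at most $\gamma$ for a suitable $b=O(\delta^{-2})$.

If every node finds a useful element and the sample fits $T$, then a proper map on the sample traces a path of length $h$ in the tree. Along this path $\Phi$ decreases by more than $dn$, which is impossible.
\end{proof}

\begin{lemma}\label{l:godel}
If $\phi$ is equality-free, then it is testable with one-sided error and $(1/\varepsilon)^{O(1)}$ queries.
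\end{lemma}

\begin{proof}
Up to renaming the elements of $C$, the templates with $|C|\le r$ give finitely many pairs $(T_1,T_2)$. Let $\mathcal T$ contain one template for each such pair.

\begin{claim}\label{c:fits}
Every model $B$ of $\phi$ fits a member of $\mathcal T$.
\end{claim}

Let $U$ be the universe of $B$. Define $A$ on $U\times[3]$ by putting a tuple in a relation exactly when its projection to $U$ is in that relation in $B$. The projection is surjective, so by induction it preserves and reflects all equality-free formulas. Hence $A\models\phi$, and we can choose the witnesses $\mathbf a$ in $U\times\{3\}$. Let $C$ be the set of their entries. For each $u\in U$, the copies of $u$ outside $C$ have the same $1$-type, and there are at least two of them. So $(A,\mathbf a,C)$ is a template. The map sending $u$ to the $1$-type of $(u,1)$ violates no pair. This proves the claim.

\medskip
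Let $\kappa$ be a sufficiently large constant and put $\delta=\varepsilon/\kappa$. The tester works as follows.
\begin{enumerate}
\item If $n\le\kappa/\varepsilon^2$, read the whole input and evaluate $\phi$.
\item Otherwise, sample $O(\delta^{-3})$ elements. Accept exactly when the substructure that they induce fits a member of $\mathcal T$.
\end{enumerate}
Fitting is inherited by induced substructures, so models are always accepted by Claim~\ref{c:fits}.

Let the input be $\varepsilon$-far from $\phi$, with $n>\kappa/\varepsilon^2$. Suppose that for some $(A,\mathbf a,C)\in\mathcal T$ a map violates at most $\delta n^2$ pairs. Identify any $|C|$ elements of the input with $C$, and apply Lemma~\ref{l:repair} to the remaining elements. This gives a model at distance $O(\delta+n^{-1/2})<\varepsilon$ from the input, a contradiction. So Lemma~\ref{l:sample} applies to every member of $\mathcal T$. With $\gamma=1/(3|\mathcal T|+3)$, it shows that the input is accepted with probability at most $1/3$.
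\end{proof}

Lemma~\ref{l:godel} is Theorem~\ref{t:noeq}(i). With equality, elements can no longer be duplicated. On graphs with one leading existential quantifier, however, the vertices that prevent us from obtaining a template have a simple structure.

\begin{lemma}\label{l:onec}
If $\phi$ is a sentence on graphs and $r=1$, then $\phi$ is testable.
\end{lemma}

\begin{proof}
The integer $h$ and the real $\eta>0$ will be chosen later. Put $k=2h+2$.

For each $n$-vertex model $G$ we fix a partition into $k$ parts. Let $p_0$ be a witness for $x_1$. Given $p_0,\ldots,p_i$, suppose that $p_i$ has exactly one neighbor, or exactly one non-neighbor, among the vertices not yet chosen. Then let $p_{i+1}$ be such a vertex. Otherwise stop. Let $C=\{p_0,\ldots,p_\ell\}$ be the resulting set and let $R$ be its complement. Split $R$ into the set $R_1$ of neighbors of $p_\ell$ and the set $R_2$ of non-neighbors. Neither set has size $1$.

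For $i<\ell$, the vertex $p_i$ is adjacent to all or to none of the vertices outside $\{p_0,\ldots,p_{i+1}\}$. Call it \emph{positive} in the first case. Thus all vertices of $R$ have the same neighbors in $C\setminus\{p_\ell\}$. If $R\ne\emptyset$, then $(G,p_0,C)$ is a template with $|T_1|\le2$.

Cut $p_0,\ldots,p_\ell$ into $h$ intervals of at most $\lceil n/h\rceil$ vertices. Split each interval into its positive vertices and the rest. Together with $R_1$ and $R_2$, this is the partition of $G$. Denote its signature by $\sigma_G$.

\begin{claim}\label{c:sig}
Let $n$ be large. If an $n$-vertex graph $H$ has a partition with signature within $2\eta$ of $\sigma_G$, then $H$ is at distance $O(1/h+k^3\eta+n^{-1/2})$ from a model.
\end{claim}

After moving $O(k\eta n)$ vertices between parts and renaming vertices, we may assume that $G$ and $H$ carry the same partition. Their corresponding edge counts then differ by $O(k\eta n^2)$.

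Call a pair of vertices \emph{exceptional} if it lies in one interval, has the form $\{p_i,p_{i+1}\}$, or contains $p_\ell$. There are $O(n^2/h+n)$ such pairs. Consider two parts, possibly equal, that are not both among $R_1,R_2$. The non-exceptional pairs between them are all edges of $G$ or all non-edges of $G$. So the number of pairs between them on which $G$ and $H$ differ is at most $O(k\eta n^2)$ plus twice the number of exceptional pairs there. In total, $G$ and $H$ differ on $O(n^2/h+n+k^3\eta n^2)$ pairs that meet $C$. If $|R|<\sqrt n$, then $G$ is the required model.

Otherwise $|C|\le|R|^2$. Map each vertex of $H[R]$ to its $1$-type in $G$. A pair between $R_i$ and $R_j$ can be violated only if $G$ has only edges, or only non-edges, between these parts, and $H$ disagrees on that pair. Hence $O(k\eta n^2)$ pairs are violated. Lemma~\ref{l:repair} gives a model that differs from $H$ on $O(k\eta n^2+n^{3/2})$ pairs inside $R$. By part (i) of that lemma, it agrees with $G$ on all pairs that meet $C$, except possibly those containing $p_\ell$. The claim follows.

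\medskip
Choose $h$, then $\eta$, and then a threshold for $n$, all in terms of $\varepsilon$, so that the distance in Claim~\ref{c:sig} is less than $\varepsilon$. Below the threshold, read the whole graph. Above it, choose a set $\Sigma$ of signatures $\sigma_G$ of $n$-vertex models such that every such signature is within $\eta$ of a member of $\Sigma$. This needs no queries, and $|\Sigma|$ can be bounded in terms of $k$ and $\eta$. Run the algorithm of Theorem~\ref{t:GGR} for each $\sigma\in\Sigma$, with $\gamma=1/(3|\Sigma|+3)$, and accept if some run accepts. With probability at least $2/3$ no run errs. In that case a model is accepted, and an $\varepsilon$-far graph is rejected by Claim~\ref{c:sig}.
\end{proof}

This proves Theorem~\ref{t:graphs}(i).

\section{Lower bounds}\label{s:lower}

Each of our sentences has relatively few models, although some of these models look random on small samples. Subsection~\ref{s:tools} turns this situation into a lower bound. Subsections~\ref{s:noeq}, \ref{s:eq} and~\ref{s:graphs} prove Theorems~\ref{t:noeq}(ii), \ref{t:eq} and~\ref{t:graphs}(ii), respectively.

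\subsection{Indistinguishable distributions}\label{s:tools}

Let $\Gy$ and $\Gn$ be random graphs, possibly colored, on the same set of $n$ vertices. A vertex set $S$ is \emph{neutral} if $\Gy[S]$ and $\Gn[S]$ have the same distribution. The next lemma is the usual relabeling argument; compare~\cite{GT}.

\begin{lemma}\label{l:ind}
Suppose that $\Gy\models\phi$ with probability at least $0.99$, and that $\Gn$ is $\varepsilon$-far from $\phi$ with probability at least $0.99$. If $2q\le n$ and at least nine tenths of the sets of $2q$ vertices are neutral, then no tester for $\phi$ makes at most $q$ queries for these values of $n$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Run such a tester on each of the two graphs after a uniformly random relabeling of the vertices. The acceptance probabilities differ by more than $0.3$.

On the other hand, we can reveal the relabeling gradually. Choose in advance a uniformly random sequence of $2q$ distinct vertices, and assign its next vertex to each label when that label first occurs in a query. This produces the correct distribution of answers, and it reads only the subgraph induced by the sequence. If the sequence forms a neutral set, the two conditional acceptance probabilities are equal. So the acceptance probabilities differ by at most $0.1$, a contradiction.
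\end{proof}

\begin{lemma}\label{l:count}
Let $\mathcal F$ be a family of at most $2^{n^2/7}$ graphs on $[n]$. Let $G$ be a random graph on $[n]$ in which a fixed set of at least $n^2/5$ pairs is decided by independent fair coins. With probability $1-o(1)$, the graph $G$ differs from every member of $\mathcal F$ on more than $n^2/200$ pairs.
\end{lemma}

\begin{proof}
At most $(200e)^{n^2/200}\le 2^{n^2/20}$ graphs differ from a given graph on at most $n^2/200$ pairs. Each graph is the value of $G$ with probability at most $2^{-n^2/5}$, and $1/7+1/20<1/5$.
\end{proof}

\subsection{Sentences without equality}\label{s:noeq}

\begin{lemma}\label{l:aea}
The sentence $\phi_1=\forall x\exists y\forall z\,[(x\sim z)\leftrightarrow\neg(y\sim z)]$ requires $\Omega(\sqrt n)$ queries.
\end{lemma}

\begin{proof}
In a model, the complement of each neighborhood is again a neighborhood. For each complementary pair of neighborhoods, choose one vertex that has one of the two. This gives at most $n/2$ representatives. Let $M$ be the adjacency matrix over $\Z_2$. Every vertex $v$ has a representative $\bar v$ and a bit $\beta(v)$ such that $M(v,z)=M(\bar v,z)+\beta(v)$ for all $z$. By symmetry,
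\[M(u,v)=M(\bar u,\bar v)+\beta(u)+\beta(v).\]
So there are at most $(2n)^n2^{n^2/8}$ models on $[n]$. Let $\Gn$ be a uniformly random graph. By Lemma~\ref{l:count}, it is $\frac1{100}$-far from $\phi_1$ with probability $1-o(1)$.

Let $n$ be even, and let $F$ be the adjacency matrix of a uniformly random graph on $[n/2]$. Define $\Gy$ on $[n/2]\times\Z_2$ by joining $(i,a)$ and $(j,b)$ when $F(i,j)+a+b=1$. This is a model, with $(i,a+1)$ as the witness for $(i,a)$. Every set of vertices with distinct first coordinates is neutral. A random set of $2q$ vertices fails this condition with probability $O(q^2/n)$, and Lemma~\ref{l:ind} applies.
\end{proof}

\begin{lemma}\label{l:aaae}
The following sentence requires $\Omega(\sqrt n)$ queries:
\[\phi_2=\forall x\forall y\forall z\exists w\,[\neg(x\sim y\wedge y\sim z\wedge x\sim z)\wedge(x\sim y\vee(x\sim w\wedge y\sim w))].\]
\end{lemma}

\begin{proof}
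The models are the maximal triangle-free graphs with at least two vertices. Let $n=4m$, and take two sides consisting of the vertices $u_{i,a}$ and $v_{i,a}$, respectively, where $i\in[m]$ and $a\in\Z_2$. Let $\Gn$ be a uniformly random bipartite graph with these sides. By Theorem~\ref{t:BP} and Lemma~\ref{l:count}, it is $\frac1{100}$-far from $\phi_2$ with probability $1-o(1)$.

For $\Gy$ we use a variant of the folklore construction recalled in~\cite{BP}. Take the matching edges $u_{i,0}u_{i,1}$ and $v_{i,0}v_{i,1}$. Choose a uniformly random $m\times m$ matrix $F$ over $\Z_2$, and join $u_{i,a}$ to $v_{j,b}$ when $F(i,j)+a+b=1$.

A triangle would contain a matching edge, but the ends of such an edge have no common neighbor. Nonadjacent vertices $u_{i,a}$ and $v_{j,b}$ have the common neighbor $u_{i,a+1}$. Two distinct nonadjacent vertices on the same side lack a common neighbor with probability $2^{-m}$. Hence $\Gy\models\phi_2$ with probability $1-o(1)$. Every set that contains no matching edge is neutral. A random set of $2q$ vertices contains one with probability $O(q^2/n)$, and Lemma~\ref{l:ind} applies.
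\end{proof}

Theorem~\ref{t:noeq}(ii) follows from Lemmas~\ref{l:aea} and~\ref{l:aaae}.

\subsection{The G\"odel class with equality}\label{s:eq}

We construct a sentence $\phi_3$ on colored graphs. In its intended models, almost all vertices have one of two colors $X$ and $Y$. Each vertex of $X$ points to a vertex of a short auxiliary path, its \emph{name}, and has the same neighbors in $Y$ as its name. The difficulty is to ensure that names are unique, since the direct way of saying so takes three universal quantifiers.

As in Goldfarb's construction~\cite{Gol}, uniqueness is obtained by induction along the path. A pointer from $v$ to $u$ is checked by a sequence of \emph{scanners}, which moves along the path from its beginning, two steps at a time. Each scanner holds a window, from $\Low$ to $\Top$, and carries the predecessor of $u$ as its \emph{mark}. The sequence cannot pass a vertex to which $v$ points, and it can stop only at the mark. The pointers of the scanners are checked by further scanners. They lead to earlier vertices of the path, so the induction is not circular.

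\paragraph{Colors.}
Besides $X$ and $Y$, there are the following \emph{auxiliary} colors.
\begin{itemize}
\item There are eight colors of \emph{path vertices}. Each has a \emph{phase} in $\Z_6$, written $\ph(v)$ for a vertex $v$ of that color. There is one ordinary color for each phase, and there are two \emph{root} colors, of phases $0$ and $1$. Let $L_0$ and $L_1$ be the sets of roots of phases $0$ and $1$.
\item The color of a \emph{scanner} $s$ consists of a generation $g(s)\in\Z_3$, two values $\rho(s),\lambda(s)\in\Z_6$ of the same parity, and one of the labels \emph{initial}, \emph{middle} and \emph{final}. For initial scanners we allow only $\lambda(s)\in\{-2,-1\}$.
\end{itemize}
Put $g(v)=0$ if $v$ is not a scanner. Let $K$ be the total number of colors.

\paragraph{Abbreviations.}
Each formula below says that its two arguments are adjacent and that their colors satisfy the stated condition. In the table, $w$ must be a path vertex, and $s,s'$ must be scanners.
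\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|p{0.74\textwidth}}
$\Pred(v,w)$ & $v$ is a path vertex and $\ph(v)=\ph(w)+1$\\
$\Jump(v,w)$ & $v$ is a path vertex and $\ph(v)=\ph(w)+2$\\
$\Name(v,w)$ & $v\in X$ and $\ph(w)=0$\\
$\Mark(s,w)$ & $\ph(w)=\rho(s)-1$\\
$\Low(s,w)$ & $s$ is not initial and $\ph(w)=\lambda(s)$\\
$\Top(s,w)$ & $s$ is not final, $\ph(w)=\lambda(s)+2$, and $w$ is a root if $s$ is initial\\
$\Target(s,w)$ & $s$ is initial, $w$ is not a root, and $\ph(w)=\rho(s)$\\
$\Nxt(s,s')$ & $s$ is not final, $s'$ is not initial, $g(s')=g(s)$, $\rho(s')=\rho(s)$, and $\lambda(s')=\lambda(s)+2$\\
$\Scans(s,v)$ & $g(s)=g(v)+1$, and $v$ is a scanner, a vertex of $X$, or a path vertex of phase $\rho(s)+1$
\end{tabular}
\end{center}
We say that $v$ \emph{points to} $w$ if
\[\Ptr(v,w):=\Pred(v,w)\vee\Name(v,w)\vee\Mark(v,w)\vee\Low(v,w)\]
holds. All these formulas are quantifier-free.

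\paragraph{The sentence.}
The following conditions can be written as $\forall x\forall y\,\theta(x,y)$ with $\theta$ quantifier-free.
\begin{itemize}
\item[(U1)] Every vertex has exactly one color, and $|L_0|,|L_1|\le1$.
\item[(U2)] If $\Pred(x,y)$, then $x\notin L_0$, and $x\in L_1$ if and only if $y\in L_0$.
\item[(U3)] The sets $X$ and $Y$ are cliques, and each auxiliary color class is independent.
\end{itemize}
We define
\[\phi_3=\forall x\forall y\exists z\,\Big[\theta(x,y)\wedge\bigwedge_{i=1}^{11}\big(\alpha_i(x,y)\to\beta_i(x,y,z)\big)\Big]\]
by the following rules.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
 & premise $\alpha_i(x,y)$ & conclusion $\beta_i(x,y,z)$\\\hline
(R1) & $x\ne y$ are path vertices of equal phase & $\Pred(x,z)\leftrightarrow\neg\Pred(y,z)$\\
(R2) & $\Jump(x,y)$ & $\Pred(x,z)\wedge\Pred(z,y)$\\
(R3) & $\Ptr(x,y)$ and $y$ is not a root & $\Target(z,y)\wedge\Scans(z,x)$\\
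(R4) & $\Target(x,y)$ & $\Mark(x,z)\wedge\Pred(y,z)$\\
(R5) & $\Top(x,y)$ and $x$ is middle & $\Low(x,z)\wedge\Jump(y,z)$\\
(R6) & $\Mark(y,x)$ and $y$ is final & $\Low(y,z)\wedge\Pred(x,z)$\\
(R7) & $\Scans(x,y)$ and $x$ is not final & $\Top(x,z)\wedge\neg\Ptr(y,z)$\\
(R8) & $\Scans(y,x)$ and $y$ is not final & $\Nxt(y,z)\wedge\Scans(z,x)$\\
(R9) & $\Nxt(x,y)$ & $\Top(x,z)\wedge\Low(y,z)$\\
(R10) & $\Nxt(y,x)$ & $\Mark(x,z)\wedge\Mark(y,z)$\\
(R11) & $x\in X$ and $y\in Y$ & $\Name(x,z)\wedge(x\sim y\leftrightarrow z\sim y)$
\end{tabular}
\end{center}

We first show what $\phi_3$ enforces.

\begin{lemma}\label{l:unique}
In a finite model of $\phi_3$, no vertex points to two distinct vertices of the same phase.
\end{lemma}

\begin{proof}
For $t\ge1$, let $L_{t+1}$ be the set of vertices $v$ such that $\Pred(v,w)$ holds for some $w\in L_t$. All vertices of $L_t$ have phase $t\bmod 6$. By (U2) and (R2), for every $t\ge0$ and $w\in L_t$,
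\begin{equation}\label{e:levels}
\Pred(v,w)\ \Rightarrow\ v\in L_{t+1},\qquad \Jump(v,w)\ \Rightarrow\ v\in L_{t+2}.
\end{equation}
Call $t$ \emph{safe} if a vertex that points to some $w\in L_t$ points to no other vertex of the phase of $w$.

\begin{claim}\label{c:scan}
Let $k\ge0$ and suppose that all $t<k$ are safe. Let $v$ point to $u$, where $\ph(u)\equiv k\pmod 2$. Suppose that $v$ points to every vertex of $L_k$, which may be empty. Then $u\in L_t$ for some $t\le k$.
\end{claim}

Let $e\in\{0,1\}$ be the parity of $k$. If $u$ is a root, then $u\in L_e$ and we are done. Otherwise (R3) gives an initial scanner $s_0$ with $\Target(s_0,u)$ and $\Scans(s_0,v)$. As long as $s_i$ is not final, (R8) gives a scanner $s_{i+1}$ with $\Nxt(s_i,s_{i+1})$ and $\Scans(s_{i+1},v)$. We prove the following for each $s_i$ with $e+2i\le k$:
\begin{itemize}
\item[(a)] if $i\ge1$, then exactly one $w$ satisfies $\Low(s_i,w)$, and it lies in $L_{e+2i-2}$;
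\item[(b)] every $w$ with $\Top(s_i,w)$ lies in $L_{e+2i}$.
\end{itemize}
For $i=0$, the values $\lambda(s_0)$ and $\rho(s_0)=\ph(u)$ have parity $e$. So any $w$ with $\Top(s_0,w)$ is a root of phase $e$. For $i\ge1$, rule (R9) gives $w$ with $\Top(s_{i-1},w)$ and $\Low(s_i,w)$. By induction $w\in L_{e+2i-2}$. This index is safe, which proves (a). If $s_i$ is middle, then (b) follows from (R5), (a) and~\eqref{e:levels}. If $s_i$ is final, then (b) is vacuous.

Suppose that the sequence has a non-final member $s_i$ with $e+2i=k$. Then (R7) and (b) give a vertex of $L_k$ to which $v$ does not point, a contradiction. So the sequence ends in a final scanner $s_j$, where $j\ge1$ and $t:=e+2j\le k$.

By (R10), for each $i\in[j]$ the scanners $s_{i-1}$ and $s_i$ have a common mark $w_i$. By (R6), (a) and~\eqref{e:levels}, we have $w_j\in L_{t-1}$. Since $t-1$ is safe, a scanner with mark $w_j$ has no other mark. Going backwards along the sequence, we obtain $w_j=w_{j-1}=\cdots=w_1$, and this vertex is the only mark of $s_0$. Now (R4) gives $\Pred(u,w_j)$, so $u\in L_t$. This proves the claim.

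\begin{claim}\label{c:safe}
For every $k\ge0$, we have $|L_k|\le1$ and $k$ is safe.
\end{claim}

We use induction on $k$. For $k\le1$, the size bound is part of (U1). For $k\ge2$, every vertex of $L_k$ has a predecessor in $L_{k-1}$, and it has no other predecessor because $k-1$ is safe. As $|L_{k-1}|\le1$, all vertices of $L_k$ have the same predecessors. Hence $|L_k|\le1$ by (R1).

Now let $v$ point to $w\in L_k$ and to a vertex $u$ of the same phase. Since $L_k=\{w\}$, Claim~\ref{c:scan} gives $u\in L_t$ for some $t\le k$. If $t=k$, then $u=w$. If $t<k$, then $u=w$ because $t$ is safe. This proves the claim.

\begin{claim}\label{c:disj}
The sets $L_0,L_1,\ldots$ are pairwise disjoint.
\end{claim}

Otherwise take $v\in L_i\cap L_j$ with $i<j$ and with $i$ as small as possible. The phases agree, so $j\ge6$ and $v$ has a predecessor $w\in L_{j-1}$. By (U2), $i\ne0$. If $i=1$, then $w\in L_0$ by (U2). If $i\ge2$, then $v$ has a predecessor in $L_{i-1}$, which equals $w$ by Claim~\ref{c:safe}. In both cases $w\in L_{i-1}\cap L_{j-1}$, contrary to the choice of $i$.

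\medskip
The model is finite, so by Claim~\ref{c:disj} the set $L_k$ is empty for all large $k$. Let $v$ point to $u$. Claim~\ref{c:scan}, applied with a large $k$ of the appropriate parity, shows that $u$ lies in some $L_t$. Since $t$ is safe, the lemma follows.
\end{proof}

Next we build models with few auxiliary vertices.

\begin{lemma}\label{l:model}
Let $X$ and $Y$ be disjoint finite sets, let $m\ge1$, and let $f\colon X\to[m]$ and $b\colon[m]\times Y\to\{0,1\}$ be maps. Then $\phi_3$ has a model with color classes $X$ and $Y$ in which $x\in X$ and $y\in Y$ are adjacent exactly when $b(f(x),y)=1$. Its set of auxiliary vertices depends only on $m$ and has size $O(m^2)$.
\end{lemma}

\begin{proof}
We first check that the rules do not compete for the single witness $z$.

\begin{claim}\label{c:excl}
If every vertex has exactly one color, then each ordered pair $(x,y)$ satisfies at most one premise.
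\end{claim}

We distinguish cases by the colors of $x$ and $y$.
\begin{itemize}
\item Both are path vertices. Only (R1), (R3) and (R2) can apply. They need $\ph(x)-\ph(y)$ to be $0$, $1$ and $2$, respectively.
\item $x$ is an initial scanner and $y$ is a path vertex. Only (R3), (R4) and (R7) can apply. They need $\ph(y)-\rho(x)$ to be $-1$, $0$ and $1$, respectively.
\item $x$ is a non-initial scanner and $y$ is a path vertex. Only (R3), (R5) and (R7) can apply. For (R3), the phase of $y$ is $\rho(x)-1$ or $\lambda(x)$. For (R5) it is $\lambda(x)+2$, and for (R7) it is $\rho(x)+1$. These four values are distinct, since $\rho(x)$ and $\lambda(x)$ have the same parity.
\item $x$ is a path vertex and $y$ is a scanner. Only (R6) can apply if $y$ is final, and only (R8) otherwise.
\item Both are scanners. Only (R7)--(R10) can apply. Rules (R7) and (R8) need $g(x)-g(y)$ to be $1$ and $-1$, respectively. Rules (R9) and (R10) need $g(x)=g(y)$, with $\lambda(y)-\lambda(x)$ equal to $2$ and $-2$, respectively.
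\item One of them lies in $X\cup Y$. For $x\in X$, the only possible rule is (R3), (R8) or (R11), according as $y$ is a path vertex, a scanner or a vertex of $Y$. The one remaining possibility is (R7), with $x$ a scanner and $y\in X$.
\end{itemize}
This proves the claim. It therefore suffices to find witnesses for each rule separately. We construct the graph in four steps.

\begin{enumerate}
\item Take path vertices $c_0,\ldots,c_{6m}$, where $c_j$ has phase $j\bmod 6$ and the roots are $c_0,c_1$. Join $c_i$ and $c_j$ when $1\le|i-j|\le2$.
\item For $g\in\Z_3$, $2\le t\le6m$ and $-2\le i\le t-2$ with $i\equiv t\pmod2$, take a scanner $s(g,t,i)$ of generation $g$, with $\rho\equiv t$ and $\lambda\equiv i\pmod 6$. It is initial if $i<0$, final if $i=t-2$, and middle otherwise. Join it to $c_{t-1}$. Join it to $c_t$ if it is initial, and to $c_i$ otherwise. If it is not final, join it also to $c_{i+2}$ and to $s(g,t,i+2)$.
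\item Make $X$ and $Y$ cliques. Join each $x\in X$ to $c_{6f(x)}$. Whenever $b(j,y)=1$, join $y$ to $c_{6j}$ and to all vertices of $f^{-1}(j)$.
\item Whenever a vertex $v$ points to $c_t$ after Steps 1--3, with $t\ge2$, join $v$ to all scanners $s(g(v)+1,t,i)$.
\end{enumerate}

In Step 2, the edges from $s(g,t,i)$ to $c_{t-1}$, $c_t$, $c_i$, $c_{i+2}$ and $s(g,t,i+2)$ realize $\Mark$, $\Target$, $\Low$, $\Top$ and $\Nxt$, respectively, and no other formula of the first table. Thus the pointers after Step 3 lead from $c_j$ to $c_{j-1}$, from $x\in X$ to $c_{6f(x)}$, and from $s(g,t,i)$ to $c_{t-1}$ and, if $i\ge0$, to $c_i$. In particular, each vertex points to at most one path vertex of each parity.

An edge added in Step 4 between $v$ and a scanner $s$ realizes only $\Scans(s,v)$. Indeed, if $v$ is a path vertex, then $v=c_{t+1}$ has phase $\rho(s)+1$. If $v$ is a scanner, then $g(s)=g(v)+1$, which excludes $\Nxt$ and $\Scans(v,s)$. If $v\in X$, no other formula concerns these colors. So Step 4 creates no pointers, and it creates all instances of $\Scans$.

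Conditions (U1) and (U2) are immediate. For (U3), adjacent path vertices differ in phase, and adjacent scanners differ in $g$ or in $\lambda$.

For (R1), take the predecessor of the vertex with the larger index. For (R2), take the path vertex between $x$ and $y$. For (R3) with $y=c_t$, take the initial scanner joined to $x$ for this pointer in Step 4. For (R11), take $c_{6f(x)}$.

In each of (R4)--(R10), let $s(g,t,i)$ be the first argument of the formula in the premise. The witness is $c_{t-1}$ for (R4) and (R10), $c_i$ for (R5) and (R6), $c_{i+2}$ for (R7) and (R9), and $s(g,t,i+2)$ for (R8). For (R7), note that the scanned vertex points to $c_t$. Since $i+2<t$ and $i\equiv t\pmod 2$, it does not point to $c_{i+2}$.
\end{proof}

\begin{lemma}\label{l:aae}
The sentence $\phi_3$ requires $\Omega(n^{1/5})$ queries.
\end{lemma}

\begin{proof}
Let $n$ be large and put $m=\lfloor n^{2/5}\rfloor$. Reserve the $O(m^2)=o(n)$ auxiliary vertices of Lemma~\ref{l:model}, and split the remaining vertices as evenly as possible into $X$ and $Y$. Fix $f\colon X\to[m]$ with fibers of size at most $\lceil|X|/m\rceil$. Let $\Gy$ be the model of Lemma~\ref{l:model} for a uniformly random map $b$. Obtain $\Gn$ from $\Gy$ by deciding all pairs between $X$ and $Y$ with new independent fair coins.

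\begin{claim}\label{c:far}
With probability $1-o(1)$, the edge set of $\Gn$ differs on $\Omega(n^2)$ pairs from that of every model of $\phi_3$ on the same vertices, whatever the colors of that model.
\end{claim}

Consider first a model with more than $n/10$ auxiliary vertices. By (U3), it has an independent set of size at least $n/(10K)$. In $\Gn$, two cliques cover all but $o(n)$ vertices, so this set spans $\Omega(n^2)$ edges of $\Gn$.

Now consider the other models. If a model has a vertex of color $Y$, then by (R11) and Lemma~\ref{l:unique} each vertex of color $X$ has exactly one name. By (R11), the vertex and its name have the same neighbors of color $Y$. In view of (U3), every model is therefore determined by its colors and by the edges incident to its auxiliary vertices. So at most $K^n2^{n^2/10}\le2^{n^2/7}$ models have at most $n/10$ auxiliary vertices. Since $|X||Y|\ge n^2/5$, Lemma~\ref{l:count} completes the proof of the claim.

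\medskip
Let $S\subseteq X\cup Y$ be such that $f$ is injective on $S\cap X$. The pairs between $S\cap X$ and $S\cap Y$ then correspond to distinct entries of $b$, so $S$ is neutral. A random set of $2q$ vertices is not of this form with probability
\[O\Big(\frac{qm^2}{n}+\frac{q^2}{m}\Big)=O\Big(\frac{q}{n^{1/5}}+\frac{q^2}{n^{2/5}}\Big).\]
This is at most $1/10$ when $q$ is a sufficiently small constant multiple of $n^{1/5}$, and Lemma~\ref{l:ind} applies.
\end{proof}

Lemma~\ref{l:aae} proves Theorem~\ref{t:eq}. By Observation~\ref{o:class}, Theorem~\ref{t:class} follows as well.

\subsection{Removing the colors}\label{s:graphs}

We replace each color by adjacency to a distinguished vertex. Two given vertices suffice to determine all the distinguished ones.

\begin{lemma}\label{l:uncolor}
For each of the prefixes $\exists^{3K+2}\forall^2\exists$ and $\exists^2\forall^2\exists^{3K+1}$, some sentence on graphs requires $\Omega(n^{1/5})$ queries.
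\end{lemma}

\begin{proof}
Write $\phi_3=\forall x\forall y\exists z\,\chi$, and number the colors by $[K]$. Let $\Gamma$ consist of the variables $p_0,q_0$ and $p_i,q_i,d_i$ for $i\in[K]$. Let $\mu$ be a quantifier-free formula that says the following.
\begin{itemize}
\item[(a)] The variables in $\Gamma$ have distinct values. For $i\in[K]$, the vertex $p_i$ is adjacent to $p_{i-1}$ and not to $q_{i-1}$, the vertex $q_i$ is adjacent to $q_{i-1}$ and not to $p_{i-1}$, and $d_i$ is adjacent to both.
\item[(b)] Let $i\in[K]$, $v\in\{x,y\}$ and $w\in\{p_i,q_i,d_i\}$. If $v$ differs from $p_j$ and $q_j$ for all $j<i$, and $v$ has the same neighbors in $\{p_{i-1},q_{i-1}\}$ as $w$, then $v=w$.
\item[(c)] If $x$ and $y$ differ from all members of $\Gamma$, then so does $z$, and $\chi$ holds with color $i$ read as adjacency to $d_i$.
\end{itemize}
Put
\[\psi=\exists\Gamma\,\forall x\forall y\,\exists z\ \mu,\qquad
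\psi'=\exists p_0\exists q_0\,\forall x\forall y\,\exists(\Gamma\setminus\{p_0,q_0\})\,\exists z\ \mu.\]

These sentences are equivalent. Clearly $\psi$ implies $\psi'$. Conversely, fix witnesses $p_0,q_0$ for $\psi'$. We show by induction on $i$ that $p_i,q_i,d_i$ have the same values in all assignments that extend these witnesses and satisfy $\mu$. Let $w'$ and $w''$ be two values of one of these variables. By (a) and the induction hypothesis, both meet the conditions on $v$ in (b) for that variable. Applying (b) to $(x,y)=(w',w'')$ gives $w'=w''$. So the witnesses for $\Gamma$ do not depend on $x$ and $y$, and $\psi$ holds.

For a colored graph $G$, form a graph $G^+$ as follows. Add one new vertex for each variable in $\Gamma$, add the edges required by (a), join $d_i$ to all vertices of color $i$, and forget the colors. If $G\models\phi_3$, then $G^+\models\psi$. In the other direction, deleting the witnesses for $\Gamma$ from a model of $\psi$ leaves the underlying graph of a model of $\phi_3$.

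Take $\Gy$ and $\Gn$ from the proof of Lemma~\ref{l:aae}. Then $\Gy^+\models\psi$. Let $H$ be any model of $\psi$ on the vertex set of $\Gn^+$. By deleting its witnesses for $\Gamma$ and renaming at most $3K+2$ vertices, we obtain the underlying graph of a model of $\phi_3$ on the vertex set of $\Gn$. Only $O(n)$ pairs are affected. By Claim~\ref{c:far}, the graph $\Gn^+$ is therefore $\Omega(1)$-far from $\psi$ with probability $1-o(1)$. The neutral sets used in Lemma~\ref{l:aae} remain neutral, and the constantly many new vertices do not affect the estimate of their proportion. Lemma~\ref{l:ind} gives the bound.
\end{proof}

Theorem~\ref{t:graphs}(ii) follows with $c=3K+2$.

\section{Conclusion}\label{s:concl}

Over relational vocabularies, with or without equality, a quantifier prefix guarantees testability exactly when it guarantees the finite model property. Without equality, a single binary relation suffices for all the lower bounds.

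With equality, some questions about small vocabularies remain. The sentence $\phi_3$ uses $K$ unary relations, and we do not know whether every $\forall^2\exists$ sentence with one binary relation and no other symbol is testable. On uncolored graphs, the unclassified prefixes are the finitely many $\exists^i\forall^2\exists^j$ with $2\le i<c$ and $1\le j<c$. (Ackermann's class is testable on graphs as well: if an $n$-vertex model exists, then any $n$-vertex graph becomes a model once we copy the $O(n)$ adjacencies inspected by the witnesses.)

We have not optimized the exponent in Theorem~\ref{t:eq}. Does some $\forall^2\exists$ sentence on colored graphs require $n^{2-o(1)}$ queries? It is also natural to ask whether testability and the finite model property still agree when function symbols are allowed.

\end{document}
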